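# Localization of VC Classes at Every Marginal Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhivotovskiy and Hanneke bounded the excess risk of empirical risk minimization (ERM) under bounded noise by a fixed point of a local entropy, computed on the worst set of $n$ points. We replace it by a fixed point attached to the marginal distribution $Q$. For every VC class, every $Q$ and every margin $\sqrt{d/n}\le h\le1$, the new quantity is the worst-case risk of ERM near $Q$, up to constant factors in risk and sample size and an additive $1/(nh)$. No regularity of the class is assumed. The principal term is a local entropy accumulated along trees of packings. For $h\le 1/2$ this term is also, up to an additive $d/(nh)$, the minimax risk of learners that know $Q$.

## 1. Introduction

Under Massart's noise condition with margin $h$, the worst-case excess risk of ERM over a class of VC dimension $d$ lies between $\frac d{nh}$ and $\frac d{nh}\log\frac{nh^2}d$ [16]. Zhivotovskiy and Hanneke [21] related its position in this range to the local packing numbers of the class. Their upper bound is matched by a lower bound when the class is pseudoconvex and $h$ stays away from $0$ and $1$.

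Their complexity measure is maximized over all configurations of points, so it cannot detect a favourable marginal distribution. They asked for a distribution-dependent version, and whether it would give rates like those of Balcan and Long [4] for log-concave marginals. They also asked for the correct behaviour as $h\to0$ and as $h\to1$.

We give a distribution-dependent bound and prove that it is tight around each marginal separately, over the whole range of $h$. Two new effects have to be accounted for. First, for small $h$ the contributions of different scales add up, and the lower bound must hide a signal at all scales simultaneously. Second, ERM pays for noisy labels that can be fitted on sets of very small probability, whereas a learner that knows the marginal does not. The plan is the following.

- Sections 2 and 3 contain notation, earlier results and standard inequalities.
- Section 4 states the main theorem and proves its upper bound.
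- Section 5 treats the minimax risk for a known marginal.
- Section 6 proves the lower bound of the main theorem.
- Section 7 treats log-concave marginals and shows that both new effects occur.
- Section 8 lists what remains open. One technical proof is in the appendix.

## 2. Notation and Previous Results

Let $\mathcal F$ be a class of classifiers $\mathcal X\to\{\pm1\}$ of VC dimension $1\le d<\infty$. For a law $P$ of $(X,Y)$ put $R(f)=P(f(X)\ne Y)$ and $\eta(x)=\mathbb E[Y|X=x]$. The set $\mathcal P(h,\mathcal F)$ consists of the laws for which some $f^*\in\mathcal F$ satisfies $f^*\eta\ge h$ almost surely. Writing $f\triangle g=\{x:f(x)\ne g(x)\}$, we then have
$$R(f)-R(f^*)=\int_{f\triangle f^*}|\eta|\,dP_X .$$
An ERM is any rule that minimizes the number of sample errors over $\mathcal F$. The empirical mean of $m$ observations is $P_m$, and $\phi_f=\mathbb 1[f(X)\ne Y]-\mathbb 1[f^*(X)\ne Y]$.

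Throughout, $Q$ is a probability measure on $\mathcal X$, and integrals with no indicated measure are taken with respect to $Q$. We put $\rho(f,g)=Q(f\triangle g)$ and $B(f,r)=\{g\in\mathcal F:\rho(f,g)\le r\}$. The law with marginal $Q$ and regression function $hg$ is denoted by $[Q,g,h]$. Total variation distance is $\|\cdot\|$, and $\log x=\ln\max(x,e)$. The symbols $\lesssim$ and $\simeq$ hide absolute constants. Suprema and selections are assumed measurable.

The main theorem of [21] states that for $h>\sqrt{d/n}$, with probability at least $1-\delta$, every ERM satisfies
$$R(\hat f)-R(f^*)\lesssim\frac{\gamma^{\rm loc}_{h,h}(n)}n+\frac{\log(1/\delta)}{nh}.\tag{1}$$
Here $\gamma^{\rm loc}_{h,h}(n)$ is the largest integer $\gamma$ with $h\gamma\le\log\mathcal M$, where $\mathcal M$ is the largest size of a $u/2$-packing of a Hamming ball of radius $u/h$ in $\mathcal F$, over all $u\ge\gamma$ and all choices of $n$ points. The results of Giné and Koltchinskii [8] and Hanneke and Yang [11] give (see [9])
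$$R(\hat f)-R(f^*)\lesssim\frac d{nh}\log\Big(\mathbf s\wedge\frac{nh^2}d\Big)+\frac{\log(1/\delta)}{nh},\tag{2}$$
where $\mathbf s$ is the star number. Neither bound implies the other. For thresholds, (1) has a superfluous factor $\log(1/h)$. The recent optimal bounds for Tsybakov noise [10] and agnostic learning [17] are also worst-case over marginals.

Local entropies under the actual marginal were used by Bshouty, Li and Long [6] in the realizable case and by Kupavskii and Zhivotovskiy [14] for $\varepsilon$-nets. Zhivotovskiy [20] treated noise, using either bracketing or minimization over a net that depends on the marginal. Dughmi and Pour [7] study a different marginal-by-marginal benchmark, based on guarantees that can be certified from unlabeled data. We know of no earlier matching bounds under bounded noise for an arbitrary pair $(\mathcal F,Q)$.

## 3. Preliminaries from Empirical Processes

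We use the following standard facts. Part (i) is Haussler's packing bound [12]. Part (ii) combines Dudley's bound, symmetrization and Talagrand's inequality. Part (iii) is concentration of self-bounding functions. See [5] for the last two.

**Lemma 1.** *Let $\mathcal C$ be a family of sets and let $Z_1,\dots,Z_m$ be independent. In (i) and (ii), let $\mathcal C$ have VC dimension at most $v$, where $v\ge1$.*

*(i) If $N$ members of $\mathcal C$ are at pairwise distance greater than $s$ under some probability measure, then $\ln N\lesssim v\log(1/s)$.*

*(ii) For fixed $z_1,\dots,z_k$ and independent random signs, $\mathbb E\sup_{A\in\mathcal C}|\sum_i\sigma_i\mathbb 1[z_i\in A]|\lesssim\sqrt{kv}$. If all members of $\mathcal C$ lie in a set $E$ with $\sum_i\Pr(Z_i\in E)\le k$, then*
$$\sup_{A\in\mathcal C}\Big|\sum_i\big(\mathbb 1[Z_i\in A]-\Pr(Z_i\in A)\big)\Big|$$
*has expectation $\lesssim\sqrt{kv}$, and is $\lesssim\sqrt{k(v+u)}+u$ with probability at least $1-e^{-u}$.*

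*(iii) The variable $V=\sup_{A\in\mathcal C}\sum_i\mathbb 1[Z_i\in A]$ satisfies $\operatorname{Var}V\le\mathbb EV$ and $\Pr(V>2\mathbb EV+2u)\le e^{-u}$.*

## 4. Chained Local Entropy

Put $a=1/16$, and let $J$ be the largest integer with $a^{2J}\ge h$.

**Definition 2.** A *local packing at $(f,s)$* is a nonempty subset of $B(f,s)$ with pairwise distances greater than $as$. A *packing tree of radius $r$* is a rooted tree labelled by members of $\mathcal F$, with all leaves at depth $J+1$, in which the children of each node $f$ of depth $j\le J$ form a local packing at $(f,a^{2j}r)$. The *chained local entropy* is
$$\mathcal E_h(r)=\max_{\text{trees}}\ \min_{\text{branches}}\Big(\sum_{j=0}^Ja^j\sqrt{\ln N_j}\Big)^2,$$
where $N_j$ is the number of children of the depth-$j$ node of the branch.

Trees of this kind come from the theory of majorizing measures [19]. For $h>1/256$ we have $J=0$, and $\mathcal E_h(r)$ is an ordinary local entropy.

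Let $d(r)$ be the largest VC dimension of a ball $B(f,r)$ with $f\in\mathcal F$. For independent $X_i\sim Q$ and $\zeta_i\sim\text{Bernoulli}(\frac{1-h}2)$, put
$$\omega_h(n,r)=\sup_{f\in\mathcal F}\mathbb E\sup_{g\in B(f,r)}\frac1n\sum_{i=1}^n\zeta_i\mathbb 1[X_i\in f\triangle g].$$
Thus $n\omega_h(n,r)$ counts the flipped labels that can be fitted by moving a distance at most $r$. Fix a sufficiently large absolute constant $L$ and define
$$\varepsilon^{\rm ent}(n)=\sup\{hr: nh^2r\le\mathcal E_h(r)\},\qquad\varepsilon^{\rm dim}(n)=\sup\{hr: nh^2r\le d(r)\},$$
$$\varepsilon^{\rm fit}(n)=\sup\{r: Lr\le\omega_h(n,r)\},\qquad\varepsilon_h(n,Q)=\varepsilon^{\rm ent}(n)\vee\varepsilon^{\rm dim}(n)\vee\varepsilon^{\rm fit}(n).$$
The suprema are over $r>0$, and $\sup\emptyset=0$. Averaging over subsamples shows that $\omega_h$ is nonincreasing in $n$, so all these quantities are nonincreasing in $n$. Clearly $\varepsilon^{\rm dim}(n)\le d/(nh)$, and Lemma 1(i) gives $\mathcal E_h(r)\lesssim d\log(1/r)$.

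**Theorem 3.** *There is an absolute integer $C$ such that the following holds for every $\mathcal F$, $Q$, $n$ and $h\in(0,1]$.*

*(a) Let $P\in\mathcal P(h,\mathcal F)$. With probability at least $1-\delta$, every ERM on $m\ge Cn$ observations satisfies*
$$R(\hat f)-R(f^*)\lesssim\varepsilon_h(n,Q)+h\|P_X-Q\|+\frac{\log(1/\delta)}{nh}.$$

*(b) Let $h\ge\sqrt{d/n}$. There are $P\in\mathcal P(h,\mathcal F)$ with $h\|P_X-Q\|\lesssim\varepsilon_h(Cn,Q)$ and an ERM on $n$ observations such that*
$$\mathbb E\big(R(\hat f)-R(f^*)\big)\gtrsim\varepsilon_h(Cn,Q).$$

Taking $Q=P_X$ in (a) gives a distribution-dependent bound. It remains valid on a total variation ball of radius of order $\varepsilon_h/h$, and by (b) it is attained on such a ball. Part (b) also shows that every valid distribution-free bound dominates ours. In particular, (1) and (2) give, for $h>\sqrt{d/n}$,
$$\sup_Q\varepsilon_h(Cn,Q)\lesssim\frac{\gamma^{\rm loc}_{h,h}(n)}n\ \wedge\ \frac d{nh}\log\Big(\mathbf s\wedge\frac{nh^2}d\Big).$$
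So (a) is never worse than either, up to a constant factor in the sample size.

We first record a single-scale consequence of the definitions:
$$\text{if } s\ge a^{-2}\varepsilon^{\rm ent}(n),\ s>0,\text{ then a local packing at }(f,s)\text{ has size }N\le e^{ns}.\tag{3}$$
To see this, place the packing at the last level of a tree of radius $r=a^{-2J}s$ whose other nodes all equal $f$. Then $hr>a^2s\ge\varepsilon^{\rm ent}(n)$, so $a^{2J}\ln N\le\mathcal E_h(r)<nh^2r\le a^{2J}ns$.

The next lemma uses Talagrand's greedy construction [19].

**Lemma 4 (Partitions).** *Let $\mathcal G\subseteq B(f^*,r)$ and $r_l=a^lr$. There are nested finite partitions of $\mathcal G$, indexed by $l\ge0$, with the following properties.*

- *Level $0$ has one cell, with centre $f^*$. Every later cell contains its centre.*
- *A level-$l$ cell with centre $f$ lies in $B(f,r_l)$, and the centres of its children form a local packing at $(f,r_l)$.*
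- *The children of each cell are numbered $1,2,\dots$. If $i_l(g)$ is the number of the level-$l$ cell of $g$, then*
$$\sum_{l=0}^{2J+1}\sqrt{a^l\ln i_{l+1}(g)}\le\sqrt{\mathcal E_h(r)}+\sqrt{a\mathcal E_h(ar)}\qquad(g\in\mathcal G).$$

*Proof.* Put $G_l=0$ for $l\ge2J+2$. For smaller $l$ put
$$G_l(f)=\max\Big\{\sqrt{a^l\ln N}+\min_{i\le N}G_{l+2}(f_i)\Big\},$$
where the maximum is over local packings $f_1,\dots,f_N$ at $(f,r_l)$. Each $G_l$ takes finitely many values by Lemma 1(i). Unfolding the recursion gives $G_0\le\sqrt{\mathcal E_h(r)}$ and $G_1\le\sqrt{a\mathcal E_h(ar)}$.

To split a level-$l$ cell, repeatedly choose an uncovered element $f_i$ that maximizes $G_{l+2}$. The $i$-th child has centre $f_i$ and consists of the uncovered elements in $B(f_i,r_{l+1})$. Let $\pi_l$ be the centre of the level-$l$ cell of $g$. For $l\le2J+1$,
$$G_l(\pi_l)-\sqrt{a^l\ln i_{l+1}(g)}\ \ge\ G_{l+2}(\pi_{l+1})\ \ge\ G_{l+2}(\pi_{l+2}).$$
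The first inequality uses the packing formed by the first $i_{l+1}(g)$ centres. The second holds because $\pi_{l+2}$ was uncovered when $\pi_{l+1}$ was chosen. Summing over $l$ proves the claim. ∎

**Lemma 5 (Localization).** *There are absolute constants $C_1,C$ with the following property. Let $P\in\mathcal P(h,\mathcal F)$ have marginal $Q$, let $m\ge Cn$, and let $hr\ge C_1(\varepsilon_h(n,Q)+\frac1{nh})$. Then, with probability at least $1-3e^{-nh^2r}$,*
$$\sup_{f\in B(f^*,r)}(P-P_m)\phi_f\le hr/8 .$$
*If the supremum is restricted to a set $\mathcal N\subseteq\mathcal F$ with pairwise distances greater than $\varepsilon_1=a^{-2}(\varepsilon^{\rm ent}(n)+\frac1{nh})$, the same holds with $\varepsilon^{\rm ent}(n)$ in place of $\varepsilon_h(n,Q)$.*

The proof is in the appendix.

*Proof of Theorem 3(a).* Put $\tau=\|P_X-Q\|$. Choose a version of $\eta$ with $f^*\eta\ge h$ everywhere, and let $\tilde P$ have marginal $Q$ and regression function $\eta$. Couple the observations $Z_i\sim P$ with $\tilde Z_i\sim\tilde P$ so that $\Pr(Z_i\ne\tilde Z_i)\le\tau$. Let $hr_0$ be a large constant times the right-hand side of (a).

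Fix $r\ge r_0$ and put $D=nh^2r$. Then $D\ge d(r)\vee1$ and $\tau<r/4$. Apply Lemma 1(ii) to the pairs $(Z_i,\tilde Z_i)$, with $E=\{z\ne\tilde z\}$ and the error sets of $B(f^*,r)$ in each coordinate. With probability at least $1-2e^{-D}$, the processes $(P-P_m)\phi_f$ and $(\tilde P-\tilde P_m)\phi_f$ differ on this ball by $O(\sqrt{\tau D/m}+D/m)$. This is at most $hr/8$ for large $C$. By Lemma 5, with probability at least $1-5e^{-D}$,
$$\sup_{f\in B(f^*,r)}(P-P_m)\phi_f\le hr/4 .\tag{4}$$

With probability at least $1-\delta$, (4) holds for all $r=2^kr_0$, $k\ge0$. If $r/2<\rho(f,f^*)\le r$ for such an $r$, then $P\phi_f\ge h(r/2-\tau)>hr/4$, and hence $P_m\phi_f>0$. Since $P_m\phi_{\hat f}\le0$, we get $\hat f\in B(f^*,r_0)$. Now (4) gives $P\phi_{\hat f}\le hr_0/4$. ∎

## 5. Minimax Lower Bound

Let $\mathcal R^*(n,Q)$ be the minimax expected excess risk from $n$ observations over $\{P\in\mathcal P(h,\mathcal F):P_X=Q\}$. The learner knows $Q$ and $h$ and may output any classifier.

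**Theorem 6.** *For an absolute integer $C$, every $\mathcal F$, $Q$, $n$ and every $0<h\le1/2$,*
$$\mathcal R^*(Cn,Q)\lesssim\varepsilon^{\rm ent}(n)+\frac1{nh},\qquad\varepsilon^{\rm ent}(Cn)\lesssim\mathcal R^*(n,Q)+\varepsilon^{\rm dim}(n).$$
*The first inequality holds for all $h\le1$.*

For the lower bound we follow a random branch of a packing tree and give each scale its own margin. Fine scales may carry much larger margins than coarse ones, and could therefore reveal the coarse choices. The next lemma prevents this. It removes a common core, as in work on sunflowers [3], and uses the VC dimension to show that much of each set remains.

**Lemma 7 (Spreading).** *There is an absolute $C_2$ with the following property. Let $f_1,\dots,f_N$ be a local packing at $(f,s)$ and let $v\ge d(s)\vee1$. Suppose that*
$$0<\kappa\le\tfrac12,\qquad Q(U)\le s/\kappa,\qquad\ln N\ge C_2v\log(1/\kappa),\qquad0<\beta\le\frac{\ln N}{4s}.$$
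*Then there are sets $\Delta_i\subseteq(f_i\triangle f)\setminus U$ and a random index $I$ such that $Q(\Delta_I)\ge as/4$ always and, for every measurable $u:\mathcal X\to[0,1]$,*
$$\mathbb E\exp\Big(\beta\int_{\Delta_I}u\Big)\le\frac1{1-\kappa}\exp\Big(\kappa\beta\int u\Big).$$

*Proof.* Put $A_i=(f_i\triangle f)\setminus U$ and
$$\Lambda(u)=\ln\Big(\frac1N\sum_i e^{\beta\int_{A_i}u}\Big)-\kappa\beta\int u .$$
This is a convex function of the averages of $u$ over the atoms of the algebra generated by the $A_i$. It is therefore maximized at an indicator $\mathbb 1_H$. From $\Lambda(\mathbb 1_H)\ge\Lambda(0)=0$ we get $Q(H)\le s/\kappa$.

Put $\Delta_i=A_i\setminus H$, and let $p_i\propto e^{\beta Q(A_i\cap H)}$ be a probability vector. The inequality $\Lambda(\mathbb 1_H+u\mathbb 1_{H^c})\le\Lambda(\mathbb 1_H)$ gives
$$\sum_ip_ie^{\beta\int_{\Delta_i}u}\le e^{\kappa\beta\int u}.$$

Call $i$ bad if $Q(\Delta_i)<as/4$. Two bad classifiers disagree on a subset of $H\cup U$ of measure greater than $as/2$, so they are $a\kappa/4$-separated under $Q(\cdot\,|H\cup U)$. By Lemma 1(i), there are at most $N^{1/2}$ bad indices. Each has $p_i\le e^{\beta s}/N\le N^{-3/4}$, so their total probability is at most $N^{-1/4}\le\kappa$. Draw $I$ from $p$, conditioned on not being bad. ∎

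**Proposition 8.** *There is an absolute $M$ such that, if $h\le1/2$, $d(r)\le nh^2r$ and $\mathcal E_h(r)\ge M^2nh^2r$, then $\mathcal R^*(n,Q)\gtrsim hr$.*

*Proof.* Put $D=nh^2r$ and $s_j=a^{2j}r$, so that $s_j\ge hr$ for $j\le J$. Since $\mathcal E_h(r)>0$, we have $D\ge d(r)\ge1$. Fix a tree in which every branch satisfies
$$\sum_j\sqrt{s_j\ln N_j/n}\ge Mhr.\tag{5}$$

Suppose that some node $f$ of depth $j$ has $N$ children $f_i$, with $\ln N>4ns_j$. Each $[Q,f_i,\frac12]$ has Kullback–Leibler divergence at most $s_j$ from $[Q,f,\frac12]$, and $ns_j\ge1$. By Fano's inequality, any guess of a uniform index $i$ errs with probability at least $1/2$. Hence $\mathcal R^*(n,Q)\ge as_j/8\gtrsim hr$. From now on we assume $\ln N_j\le4ns_j$ at every node.

*Construction of the prior.* Let $b$ be a large absolute constant, and put $W=bhr$ and $\kappa_j=a^{3j}/b$. Call a node of depth $j$ rich if $\ln N_j\ge C_2D\log(1/\kappa_j)$. The other nodes contribute $O(hr\sqrt{\log b})$ to (5). We choose $M$ so large that the rich nodes contribute at least $5W$ on every branch.

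Starting from the root $f_0$, generate a branch $f_0,\dots,f_{J+1}$ as follows. If $f_j$ is rich, put
$$t_j=\min\Big\{\frac15\sqrt{\frac{\ln N_j}{ns_j}},\ \frac{W-\sum_{l<j}t_ls_l}{s_j}\Big\}.$$
Otherwise put $t_j=0$. If $t_j=0$, move to any child and put $\Delta^j=\emptyset$. If $t_j>0$, apply Lemma 7 to the children of $f_j$ with
$$v=D,\qquad\kappa=\kappa_j,\qquad\beta=6nt_j^2,\qquad U=\bigcup_{l<j}f_l\triangle f_{l+1}.$$
This is allowed because $Q(U)\le2r\le s_j/\kappa_j$. It gives a random child $f_{j+1}$ and its set $\Delta^j$. On every branch $t_j\le2/5$ and $\sum_jt_js_j=W$. In particular $W\le r$.

Put $g=f_{J+1}$ and $A=f_0\triangle g$, so that $Q(A)\le2r$. The sets $\Delta^j$ are disjoint, and $f_0=f_j\ne f_{j+1}$ on $\Delta^j$. Also $\rho(f_{j+1},g)\le2a^2s_j=as_j/8$. Thus $Q(\Delta^j\cap A)\ge as_j/8$ whenever $t_j>0$. The function $\mu=\sum_jt_j\mathbb 1_{\Delta^j\cap A}$ therefore satisfies
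$$aW/8\le\int\mu\le W.\tag{6}$$
Our random distribution has marginal $Q$ and regression function $(h+\mu)g$. It belongs to $\mathcal P(h,\mathcal F)$.

*The second moment.* As in combinatorial testing [2], we compare the mixture with a single law, $P_0=[Q,f_0,h]$. The variable $\xi=-Yf_0(X)$ has conditional mean $-h$ under $P_0$. Under the random distribution it has conditional mean $-h+\nu$, where $\nu=2h\mathbb 1_A+\mu$.

Let $\mathcal L$ be the likelihood ratio of the mixture to $P_0^{2n}$ for $2n$ observations, and let primes denote an independent copy of the branch. Then
$$\mathbb E_0\mathcal L^2=\mathbb E\Big(1+\frac{\int\nu\nu'}{1-h^2}\Big)^{2n}\le\mathbb Ee^{3n\int\nu\nu'}\le e^{(24+12b)D}\,\mathbb Ee^{3n\int\mu\mu'}.$$
We have $\mu\mu'\le\mu(\mu\wedge\mu')+\mu'(\mu\wedge\mu')$. By Cauchy–Schwarz and symmetry,
$$\mathbb Ee^{3n\int\mu\mu'}\le\mathbb Ee^{6n\int\mu(\mu\wedge\mu')}\le\mathbb E\prod_{j:t_j>0}\exp\Big(6nt_j^2\int_{\Delta^j}\big(1\wedge\mu'/t_j\big)\Big).$$
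Condition on $\mu'$ and on the branch up to $f_j$, which determines $t_j$. By Lemma 7, (6) and $t_j\le W/s_j$, the $j$-th factor has conditional expectation at most
$$(1-\kappa_j)^{-1}e^{6n\kappa_jt_jW}\le(1-\kappa_j)^{-1}e^{6a^jbD}.$$
Integrating from the last level to the first bounds the expected product by $2e^{7bD}$. Hence, for large $b$,
$$\mathbb E_0\mathcal L^2\le e^{20bD}.\tag{7}$$

*From a learner to a test.* Suppose that a learner has expected excess risk at most $hr/4$ under the prior. Run it on the first $n$ observations to get $\tilde f$, and put $\hat A=\tilde f\triangle f_0$. With probability at least $3/4$ we have $\int_{\tilde f\triangle g}(h+\mu)\le hr$. In that case $Q(\hat A)\le3r$ and, for large $b$,
$$\int_{\hat A}(-h+\nu)\ge aW/8-4hr\ge aW/16 .$$
Put $x=anW/32$, so that $x\le nr$ and $x^2/(nr)=a^2b^2D/1024$. Consider the event
$$E=\Big\{Q(\hat A)\le3r,\ \sum_{i=n+1}^{2n}\xi_i\mathbb 1[X_i\in\hat A]\ge x\Big\}.$$
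Given the branch and the first half of the sample, the sum has variance at most $3nr$ whenever $Q(\hat A)\le3r$. For large $b$, Chebyshev's inequality shows that $E$ has probability at least $1/2$ under the mixture. Under $P_0$ the sum has nonpositive conditional mean, and Bernstein's inequality gives $P_0^{2n}(E)\le e^{-x^2/(8nr)}$. By Cauchy–Schwarz and (7),
$$1/4\le\exp\big(20bD-a^2b^2D/8192\big).$$
Since $D\ge1$, this is false for large $b$. ∎

*Proof of Theorem 6.* For the second inequality we may assume $\varepsilon^{\rm ent}(Cn)>\varepsilon^{\rm dim}(n)$. Choose $r$ with $\mathcal E_h(r)\ge Cnh^2r$ and $hr>\varepsilon^{\rm dim}(n)\vee\frac12\varepsilon^{\rm ent}(Cn)$. Proposition 8 applies if $C\ge M^2$.

For the first inequality, minimize the empirical risk over a maximal $\varepsilon_1$-separated set $\mathcal N$, as in [6, 20]. Some $f_0\in\mathcal N$ has $\rho(f_0,f^*)\le\varepsilon_1$. Put $m=Cn$, and let $hr_0$ be a large constant times $\varepsilon_1+\log(1/\delta)/(nh)$. By Lemma 1(iii) and Lemma 5, with probability at least $1-\delta$ we have $P_m\phi_{f_0}\le hr_0/8$, and the bound of Lemma 5 holds on $\mathcal N$ for all $r=2^kr_0$. On this event every $f\in\mathcal N\setminus B(f^*,r_0)$ has $P_m\phi_f>hr_0/4$. So the minimizer lies in $B(f^*,r_0)$ and has excess risk at most $hr_0/4$. Integrate over $\delta$. ∎

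The relative VC inequality gives $\omega_h(n,r)\le2r+O(\frac dn\log\frac nd)$, and hence $\varepsilon^{\rm fit}(n)\lesssim\frac dn\log\frac nd$. Theorems 3(a) and 6 therefore imply that, under strong noise, knowledge of the marginal is worth at most the parametric term.

**Corollary 9.** *There is an absolute integer $C'$ such that, if $h\le\frac12\wedge\frac1{\log(n/d)}$ and $P\in\mathcal P(h,\mathcal F)$, every ERM on $C'n$ observations satisfies*
$$\mathbb E\big(R(\hat f)-R(f^*)\big)\lesssim\mathcal R^*(n,P_X)+\frac d{nh}.$$

## 6. Lower Bound for ERM

It remains to treat the dimension term, the entropy term for $h>1/2$, and the fitting term.

**Lemma 10.** *Let $0<r\le1/2$ and $d(r)\ge100nh^2r$. Every learner on $n$ observations has expected excess risk at least $hr/4$ for some $P\in\mathcal P(h,\mathcal F)$ with $\|P_X-Q\|\le2r$.*

*Proof.* Let classifiers $f_\sigma\in B(f,r)$, $\sigma\in\{\pm1\}^k$, shatter $k=d(r)$ points, and let $U$ be uniform on these points. If $h\le1/2$, put $Q_\sigma=Q$ and $h'=h$. Otherwise put $Q_\sigma=Q(\cdot\,|f_\sigma=f)$ and $h'=1$. Let
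$$P_\sigma=[(1-r)Q_\sigma+rU,\ f_\sigma,\ h'].$$
By convexity, the divergence of $P_\sigma$ from $(1-r)[Q,f,h']+r[U,f,0]$ is at most $5h^2r$ in the first case and at most $3r\le12h^2r$ in the second. So the mutual information between a uniform $\sigma$ and the sample is at most $k/8$. The coordinates of $\sigma$ are independent, so their mutual informations with the sample also sum to at most $k/8$. By Pinsker's inequality the learner errs, on average, at a quarter or more of the $k$ points. Each error costs at least $hr/k$. ∎

The next two lemmas use planting, in the spirit of Mossel, Niles-Weed, Sun and Zadik [18].

**Lemma 11.** *Let $f_1,\dots,f_N$ be a local packing at $(f,r)$, with $r\le1/2$ and $\ln N\ge2nr+1$. For some $P\in\mathcal P(1,\mathcal F)$ with $\|P_X-Q\|\le r$, some ERM on $n$ observations has expected risk at least $ar/4$.*

*Proof.* Put $A_i=f_i\triangle f$ and $P_i=[Q(\cdot\,|A_i^c),f,1]$. Draw $I$ uniformly, draw a sample from $P_I$, and draw $I'$ from the posterior. Then $f_{I'}$ is consistent with the sample, and $(I,I')$ is exchangeable. Since $P_i^n\le e^{2nr}[Q,f,1]^n$, we have $\Pr(I'=I)\le e^{2nr}/N\le1/2$. The expected risk of $f_{I'}$ is therefore at least
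$$\mathbb E\,Q(A_{I'}\setminus A_I)=\tfrac12\mathbb E\rho(f_I,f_{I'})\ge ar/4 .$$
Fix a value of $I$ that achieves this bound, and let the ERM choose the consistent $f_j$ of largest risk. ∎

For the fitting term, assume that $r>0$ and
$$h\ge1/2,\qquad\omega_h(n,r)\ge Lr/2,\qquad d(2r)\le200nr.\tag{8}$$
Then $r\le2/L$ and $d(2r)\ge1$, so $s:=nr\ge1/200$. Choose $f\in\mathcal F$ such that, for $n$ observations from $P_0=[Q,f,h]$, the variable
$$V=\sup_{g\in B(f,r)}\#\{i:Y_i=g(X_i)\ne f(X_i)\}$$
has $\mathbb EV\ge Ls/4$. Let $K\in[Ls/16,Ls/8]$ be a multiple of $4$. By Lemma 1(iii) and Chebyshev's inequality, $\Pr(V\ge K)\ge1/2$. In particular $K\le n$.

Conditionally on $V\ge K$, select a maximizing $g$ and $K$ of the observations that it counts. List them in uniformly random order as $T=(T_1,\dots,T_K)$, and let $T^1,T^2$ be the two halves of this list. Let $P_g$ be $P_0$ conditioned on the complement of $\{X\in f\triangle g,\ Y=f(X)\}$. Write $\operatorname{err}_S$ for the number of errors on a list $S$.

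**Lemma 12 (Planting).** *Let $n\le m\le2n$. Form $S$ by inserting $T^1$ at uniformly random positions among $m-K/2$ fresh draws from $P_g$. For every classifier $\bar f$ computed from $S$,*
$$\Pr\big(\rho(\bar f,f)\le2r,\ \operatorname{err}_{T^2}(\bar f)\le K/4\big)<1/2 .$$

*Proof.* Since $P_g\le P_0/(1-r)$, we may replace $P_g$ by $P_0$ at the cost of a factor $e^{4s}$. Form $S'$ in the same way from $T^2$ and further draws from $P_0$. The event in the lemma implies the event $E$ that $\rho(\bar f,f)\le2r$ and at least $K/4$ points of $S'$ lie in $\bar f\triangle f$. For two independent $P_0$-samples,
$$P_0^{2m}(E)\le\binom m{K/4}(2r)^{K/4}\le(256e/L)^{K/4}.$$

Any $j$ coordinates of $T$ have a density $w_j\le2\binom nj/\binom Kj$ with respect to $P_0^j$. This follows by summing over the ordered $j$-tuples of the sample from which $T$ was selected. The density of $(S,S')$ with respect to $P_0^{2m}$ is $\mathcal L=\mathbb E_I\,w_K(Z_I)$, where $I$ consists of $K/2$ random positions in each half. If $|I\cap I'|=j$, then
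$$\mathbb E_0\,w_K(Z_I)w_K(Z_{I'})=\mathbb E_0w_j^2\le\|w_j\|_\infty .$$
For independent $I,I'$ we have $\Pr(|I\cap I'|=j)\le\binom Kj(\frac K{2m})^j$. Hence
$$\mathbb E_0\mathcal L^2\le2\sum_j\binom nj\Big(\frac K{2m}\Big)^j\le2e^{K/2}.$$
By Cauchy–Schwarz, the probability in the lemma is at most $e^{4s}\big(2e^{K/2}(256e/L)^{K/4}\big)^{1/2}$. As $s\le16K/L$, this is less than $1/2$ for large $L$. ∎

For $0<\tau\le1/2$ put $P_{g,T}=(1-\tau)P_g+\tau\operatorname{Unif}(T)$. Its labels agree with $g$ on $f\triangle g$ and have margin $h$ elsewhere. So it belongs to $\mathcal P(h,\mathcal F)$, with Bayes classifier $g$, and its marginal is within $r+\tau$ of $Q$. Since $(1-\tau)h\ge1/4$, every classifier $f'$ satisfies
$$R(f')-R(g)\le r/4\quad\Longrightarrow\quad\rho(f',f)\le2r\ \text{ and }\ \operatorname{err}_T(f')\le\frac{Kr}{4\tau}.\tag{9}$$

**Proposition 13.** *Under (8), every ERM on $n$ observations has expected excess risk at least $r/40$ for some $P\in\mathcal P(h,\mathcal F)$ with $\|P_X-Q\|\lesssim r$.*

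*Proof.* Take $\tau=K/(200n)$ and suppose that the bound fails for every $P_{g,T}$. Generate the sample by drawing $Z\sim P_g^n$ and replacing each entry, with probability $\tau$, by a uniform entry of $T$. Put $\mathcal B=B(f,2r)$. Each of the following events has probability at least $0.9$.

1. The ERM satisfies $\hat f\in\mathcal B$ and $\operatorname{err}_T(\hat f)\le50s\le K/20$. This follows from Markov's inequality and (9).
2. At most $K/20$ entries are replaced, so that $\operatorname{err}_Z(\hat f)\le\min_{\mathcal B}\operatorname{err}_Z+K/10$.
3. On $\mathcal B$ we have $|\operatorname{err}_{T^1}-\operatorname{err}_{T^2}|\le K/10$. Indeed, randomly swapping $T_k$ with $T_{K/2+k}$ preserves the law of $T$, so by Lemma 1(ii) the expected supremum is $O(\sqrt{Kd(2r)})=O(K/\sqrt L)$.

Let $\bar f$ minimize the number of errors over $\mathcal B$ on the randomly merged list of $Z$ and $T^1$. Comparison with $\hat f$ gives $\operatorname{err}_{T^1}(\bar f)\le3K/20$ on the first two events. On all three, $\operatorname{err}_{T^2}(\bar f)\le K/4$. This contradicts Lemma 12 with $m=n+K/2$. ∎

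*Proof of Theorem 3(b).* Put $\varepsilon=\varepsilon_h(Cn,Q)$. We may assume $\varepsilon>0$.

Suppose first that $\varepsilon=\varepsilon^{\rm fit}(Cn)$. Then some $r\in[\varepsilon/2,\varepsilon]$ has $\omega_h(n,r)\ge Lr$. With $h'=h\vee\frac12$, thinning the $\zeta_i$ gives $\omega_{h'}(n,r)\ge Lr/2$. If $d(2r)\le200nr$, apply Proposition 13 with margin $h'$. Otherwise apply Lemma 10 with margin $1$ and radius $2r$.

In the remaining case some $r$ with $hr\in[\varepsilon/2,\varepsilon]$ satisfies
$$\mathcal E_h(r)\vee d(r)\ge Cnh^2r .$$
The left side is $O(d\log(1/r))$ and $nh^2\ge d$, so $r\le1/2$ for large $C$. If $d(r)\ge100nh^2r$, apply Lemma 10. Otherwise $\mathcal E_h(r)\ge Cnh^2r$ and $1\le d(r)<100nh^2r$. For $h\le1/2$, Proposition 8 with sample size $100n$ gives $\mathcal R^*(n,Q)\gtrsim hr$. For $h>1/2$ we have $J=0$, so some local packing at radius $r$ has $\ln N\ge Cnr/4\ge2nr+1$. Then Lemma 11 applies. ∎

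For $h\le1/2$, only Proposition 13 was specific to ERM. This restriction disappears if the perturbation may vary between observations. Let $Z_i\sim P_i$ be independent, and measure the risk under the average $P$ of the $P_i$, assumed to lie in $\mathcal P(h,\mathcal F)$. Define the distance to $Q$ as $\|P_X-Q\|$ plus the average of $\|P_i-P\|$.

**Corollary 14.** *In this model Theorem 3(a) holds with this distance, and for $\sqrt{d/n}\le h\le1/2$ the lower bound (b) holds for every learner. In this sense ERM is locally minimax at every marginal.*

*Proof.* The proof of (a) uses only the expected number of indices with $Z_i\ne\tilde Z_i$, so it is unchanged. To replace Proposition 13, put the laws $\frac12(\delta_{T_k}+\delta_{T_{K/2+k}})$, $k\le K/2$, at random positions, and put $P_g$ at the others. The average is $P_{g,T}$ with $\tau=K/(2n)$, and the distance to $Q$ is $O(r)$. Jointly with $g$, the observed and unobserved entries of $T$ are distributed as $T^1$ and $T^2$. By (9) and Lemma 12 with $m=n$, every learner has excess risk greater than $r/4$ with probability at least $1/2$. ∎

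## 7. Estimation of the Fixed Points for Specific Classes

We first answer the question about log-concave marginals. Balcan and Long [4] treated the realizable case, and [20] treated minimization over a net. The result below concerns ERM over the whole class.

**Proposition 15.** *For homogeneous halfspaces in $\mathbb R^d$, $d\ge2$, and isotropic log-concave $Q$, we have $\varepsilon_h(n,Q)\lesssim d/(nh)$. Hence, for $P\in\mathcal P(h,\mathcal F)$ with marginal $Q$, with probability at least $1-\delta$ every ERM on $n$ observations satisfies*
$$R(\hat f)-R(f^*)\lesssim\frac{d+\log(1/\delta)}{nh}.$$

*Proof.* Every two-dimensional marginal of $Q$ has density at least $c$ on the disc of radius $c$ and at most $c^{-1}e^{-c|z|}$ everywhere, for an absolute $c>0$ [13, 15]. Thus $\rho$ is comparable to the angle between normals. A volume argument gives $\ln N\lesssim d$ for all local packings, so $\mathcal E_h\lesssim d$.

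It remains to show that $\omega_h(n,r)\lesssim r+d/n$, which gives $\varepsilon^{\rm fit}(n)\lesssim d/n$ for large $L$. We may assume that $r$ is small and that $f$ has normal $e_1$. For some $\theta\simeq r$, each $g\in B(f,r)$ has a unit vector $u$ such that $f\triangle g\subseteq\{|x_1|\le\theta|\langle u,x\rangle|\}$. Therefore
$$\mathbb 1_{f\triangle g}(x)\le\mathbb 1[|x_1|\le\theta]+\sum_{j\ge1}4^{1-j}\langle u,x\rangle^2\,\mathbb 1[|x_1|\le2^j\theta].$$
By the density bounds, the $j$-th slab has probability $O(2^j\theta)$, and $Q$ conditioned on it has second moments $O(1)$ in all directions. This conditional law is log-concave.

For $d$ independent isotropic log-concave vectors, $\mathbb E\sup_{|u|=1}\sum_i\langle u,X_i\rangle^2\lesssim d$ [1]. An affine change of variables and splitting into blocks of size $d$ give the bound $O(N+d)$ for $N$ points from a slab. Hence
$$n\omega_h(n,r)\lesssim n\theta+\sum_j4^{-j}(2^jn\theta+d)\lesssim nr+d.\qquad∎$$

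**Example 16 (One scale is not enough).** Let $h=a^{2J}$ with $J\ge1$, and let $nh^2r=(J+1)^2$, with $n$ large. For $0\le j\le J$ take a block of $\lceil\exp(M^2a^{-2j})\rceil$ atoms, each of mass $a^{2j}r$. Put the remaining mass on a point that is always labelled $-1$. Let $\mathcal F$ consist of the classifiers with at most one positive atom in each block, so that $d=J+1$.

Choosing the atoms block by block gives $\mathcal E_h(r)\ge M^2(J+1)^2$. By Proposition 8, $\mathcal R^*(n,Q)\gtrsim hr=(J+1)\sqrt{r/n}$. On the other hand, the members of a local packing at radius $s$ are distinguished by the blocks whose atoms have mass in $[as/4,s]$. Thus $\ln N\lesssim r/s$, and every single-scale quantity $\sqrt{s\ln N/n}$ is $O(\sqrt{r/n})$. The minimax risk exceeds all of them by a factor of order at least $\log(1/h)$.

One would like Corollary 14 to hold with identically distributed observations. This is false.

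**Proposition 17.** *Let $h=1/2$. For every large $k$ there are a class with $d=1$, a marginal $Q$, a sample size $n$ and a radius $\tau\simeq k/n$ with the following property. Over $\{P\in\mathcal P(h,\mathcal F):\|P_X-Q\|\le\tau\}$, every ERM on $n$ observations has worst-case expected excess risk $\gtrsim k/n$. For each $2\le m\le n$, another learner on $2m$ observations has expected excess risk $\lesssim\sqrt k/m$ on the whole of this set.*

*Proof.* Take a tree of depth $k$ in which each node of depth $j-1$ has $b_j=2^jN_{j-1}$ children, where $N_{j-1}$ is the number of nodes of depth $j-1$. Put $n=\sum_{j=1}^kN_{j-1}$, and give each node of depth $j\ge1$ mass $1/(nb_j)$. The classifiers are positive on a downward path from the root, possibly empty. Each path has mass at most $1/n$, and $\sum_x(nQ(x))^2\le1$.

Descend from the root, moving whenever possible to a child that carries an observation with $\zeta_i=1$. Each step inspects a new set of mass $1/n$, and on average only $O(k)=o(n)$ observations are inspected in total. So each step succeeds with probability bounded below. Hence $\omega_{1/2}(n,r)\gtrsim k/n$ for $r\ge1/n$, and Proposition 13 applies with some $r\simeq k/n$.

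The other learner uses the first $m$ observations to form the set $V$ of nodes seen at least twice, together with their ancestors. It predicts $-1$ outside $V$. On $V$ it uses ERM on those of the last $m$ observations that fall in $V$. The expected number of repeated nodes is at most
$$\sum_x\big(1\wedge(mP_X(x))^2\big)\le2\sum_x(mQ(x))^2+2m\tau\lesssim k.$$
Thus $\mathbb EP_X(V)\lesssim k/n$. By Lemma 1(ii), the expected excess risk inside $V$ is $O(\sqrt k/m)$.

Outside $V$ the learner errs only on the target path, below its deepest repeated node. Put $u_x=mP_X(x)$. Multinomial counts are negatively associated, so a terminal segment of this path with $\sum u_x>u$ has no repeated node with probability at most
$$\exp\Big(-c\sum_x(u_x\wedge u_x^2)\Big)\le\exp\big(-c'(u\wedge u^2/k)\big).$$
Integrating over $u$ bounds the expected missed mass by $O(\sqrt k/m)$. ∎

In this example $\varepsilon^{\rm ent}(n)$ and $\varepsilon^{\rm dim}(n)$ are $O(1/n)$. So the fitting term cannot be removed from Theorem 3.

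## 8. Discussion and Open Problems

For $h\le1/2$ the three terms of $\varepsilon_h(n,Q)$ have different roles. When the entropy term exceeds the dimension term, it binds every learner, even at $Q$ itself. The dimension term binds every learner once the marginal may be perturbed. The fitting term binds ERM under such perturbations, and it binds every learner if they need not be identically distributed. The following questions are not settled here.

1. What is the local minimax risk for identically distributed observations? By Proposition 17, repeated observations can make it smaller than the risk of ERM.
2. What is the minimax risk at a known marginal as $h\to1$? Theorem 3 covers ERM in this range, but our lower bound on $\mathcal R^*(n,Q)$ requires $h\le1/2$.
3. Theorem 6 leaves an additive uncertainty of order at most $d/(nh)$. Which quantity describes $\mathcal R^*(n,Q)$ below that level?

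## Appendix A. Proofs

*Proof of Lemma 5.* Apply Lemma 4 to $\mathcal G=B(f^*,r)$, or to $\mathcal G=\mathcal N\cap B(f^*,r)$ for the second claim. For $f\in\mathcal G$, write $\pi_l$ and $i_l$ for the centre and number of its level-$l$ cell. Put $D=nh^2r\ge1$.

Let $c_0<1$ be a small absolute constant, and let $p\ge1$ be the least index with $r_p\le c_0hr$. Then $r_p>ac_0hr$. Choose $C_1$ so large that $r_p$ exceeds $a^{-2}$ times the fixed point in the hypothesis.

*The chain.* Both $hr$ and $ahr$ exceed $\varepsilon^{\rm ent}(n)$. So Lemma 4 bounds the sum of $\sqrt{r_l\ln i_{l+1}/n}$ over $l\le2J+1$ by $(1+a)hr$. For $2J+2\le l<p$, (3) bounds the $l$-th term by $r_l$, and $r_{2J+2}<hr$. Therefore
$$\sum_{l<p}\sqrt{r_l\ln i_{l+1}/n}\le3hr.$$
Assign to each level-$l$ cell the weight $u_l=D+\sum_{k=1}^l\ln(4i_k^2)$. Since $\sum_i(4i^2)^{-1}<1/2$, the sum of $e^{-u_l}$ over all cells of all levels $l\ge1$ is at most $e^{-D}$. Subadditivity of the square root and the geometric decay of $r_l$ give
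$$\sum_{l<p}\sqrt{r_lu_{l+1}/n}\lesssim hr .$$
In particular $u_{l+1}/n\lesssim h^2r^2/r_l$. As $r_{p-1}>c_0hr$, we also have $\sum_{l<p}u_{l+1}/n\lesssim hr/c_0$.

The increment $\phi_{\pi_{l+1}}-\phi_{\pi_l}$ is bounded by $1$ and has second moment at most $r_l$. By Bernstein's inequality and a union bound, with probability at least $1-e^{-D}$, every $f\in\mathcal G$ satisfies
$$(P-P_m)\phi_{\pi_p}\lesssim\sum_{l<p}\Big(\sqrt{\frac{r_lu_{l+1}}m}+\frac{u_{l+1}}m\Big)\lesssim hr\Big(\sqrt{\frac nm}+\frac n{c_0m}\Big).\tag{10}$$

*The remainder for the whole ball.* Put $f'=\pi_p$. Then
$$(P-P_m)(\phi_f-\phi_{f'})\le r_p+P_m\mathbb 1[f'(X)\ne Y=f(X)].\tag{11}$$
An observation counted on the right lies in $f\triangle f'$, and it has either $Y\ne f^*(X)$ or $X\in f'\triangle f^*$. Let $V_1$ and $V_2$ be the suprema of these two counts over $f\in B(f',r_p)$. The conditional probability of a flipped label is at most $(1-h)/2$, and $r_p>\varepsilon^{\rm fit}(n)$. Hence
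$$\mathbb EV_1\le m\,\omega_h(m,r_p)\le Lmr_p .$$
The second count involves only the fixed set $f'\triangle f^*$, of measure at most $r$. A similar restriction to a fixed set is used in [14]. Since $d(r)\le D$, Lemma 1(ii) gives
$$\mathbb EV_2\le mr_p+O(\sqrt{mrD}).$$
Apply Lemma 1(iii) with $u=u_p$ to both variables in every level-$p$ cell. With probability at least $1-2e^{-D}$, the right side of (11) is, for all $f\in\mathcal G$,
$$\lesssim hr\Big(Lc_0+\sqrt{\frac nm}+\frac n{c_0m}\Big).\tag{12}$$

*The remainder for a separated set.* Put
$$w(s)=\sup_{f'\in\mathcal N}\mathbb E\sup_{f\in\mathcal N\cap B(f',s)}P_m(f\triangle f').$$
Then $w(s)=0$ for $s\le\varepsilon_1$. For $s>\varepsilon_1$, (3) shows that $\mathcal N\cap B(f',s)$ is covered by at most $e^{ns}$ balls of radius $as$ centred in this set. The supremum of $P_m(f\triangle f')$ over the elements of $\mathcal N$ in one such ball has mean at most $s+w(as)$. By Lemma 1(iii) and $ns\ge1$,
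$$w(s)\le2s+2w(as)+2(ns+1)/m\le6s+2w(as).$$
Induction gives $w(s)\le7s$. The last term in (11) is at most $P_m(f\triangle f')$, so Lemma 1(iii) with $u=u_p$ again yields (12).

In either case add (10) and (12). Choosing first $c_0$ small and then $C$ large makes the total at most $hr/8$. ∎
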